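\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\Sp}{{\mathbb{S}^2}}
\newcommand{\Hu}{H^1(\RT)}
\newcommand{\Du}{{\mathcal D}^{1,2}(\RT)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\irt}{\int_{\RT}}
\newcommand{\n}{\nabla}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Symmetry and nonexistence\\ in the nonlinear Schr\"odinger-Poisson
system\\ with a general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that constrained minimizers of the repulsive Schr\"odinger-Poisson
energy in $\RT$ are radial as soon as the first moment of their charge is below
an explicit universal constant. The nonlinearity and the constraint are
arbitrary Borel functions. We also prove two nonexistence results which hold for
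every coupling. No nontrivial solution vanishes on a plane and, for subquadratic
nonlinearities, a radial potential vanishing at infinity can remove all the
nontrivial solutions.
\end{abstract}

\section*{Introduction}

This paper deals with the system
\begin{equation}\label{SP}\tag{$\mathcal{SP}$}
\left\{\begin{array}{ll}
-\Delta u+q\phi u=g(u)&\hbox{in }\RT,\\
-\Delta\phi=qu^2&\hbox{in }\RT,
\end{array}\right.
\end{equation}
where $q>0$ and $(u,\phi)\in\Hu\times\Du$. The nonlinearity is of Berestycki \&
Lions type \cite{BL}:
\begin{itemize}
\item[({\bf g1})] $g$ is continuous and odd;
\item[({\bf g2})] $-\infty<\liminf_{s\to0}g(s)/s\le\limsup_{s\to0}g(s)/s=-\omega<0$;
\item[({\bf g3})] $|g(s)|\le Cs^p$ for $s\ge1$, with $1<p<5$;
\item[({\bf g4})] $G(s)=\int_0^sg$ is positive somewhere.
\end{itemize}
The growth condition is written in the form it takes after the usual truncation.

Radial solutions for small $q$ were found in \cite{ADP}. In \cite{A}, following
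\cite{DA}, Azzollini proposed to give up radial symmetry and to recover
compactness by concentration, having in mind nonradial solutions and
nonautonomous problems. He minimizes
\[
J_q(u)=\frac12\irt|\n u|^2+\frac q4\irt\phi_uu^2
\quad\hbox{under the constraint}\quad\irt G(u)=1,
\]
where $\phi_u$ solves the second equation. The basic question behind this
approach is whether minimizers are radial when no symmetry is imposed.

For $q=0$ they are, in great generality, by the reflection method of Lopes
\cite{Lo} and Mari\c s \cite{Ma}. That method extends to attractive nonlocal
terms \cite{LM}. The repulsive Coulomb term has the wrong sign for reflections,
for Schwarz symmetrization and for moving planes, and in large balls it does
break the symmetry \cite{R2}. In $\RT$, radial symmetry has been obtained by
perturbation from a unique and nondegenerate limit profile \cite{GPV,X}, and it
is listed as an open problem in \cite{MMV}. The analogous problem for sets has
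recently been solved in \cite{CG}.

Our main result is a criterion which does not depend on the nonlinearity at all.
Let $F,G:\R\to\R$ be \emph{arbitrary Borel functions}, and set
\begin{gather*}
\M=\Big\{u\in\Hu\ \Big|\ F(u),G(u)\in L^1(\RT),\ \irt G(u)=1\Big\},\\
I_q(u)=J_q(u)+\irt F(u).
\end{gather*}
Let $K_1,\dots,K_4$ be the cones over the faces of a fixed regular tetrahedron
centered at the origin. We call $x_0$ a \emph{balance point} of $u\in\M$ if
$\int_{x_0+K_j}G(u)=\frac14$ for $j=1,\dots,4$.

\begin{theorem}\label{main}
Every $u\in\M$ has a balance point. If $x_0$ is a balance point and
$\mu=\irt|x-x_0|u^2$ is finite, then for every $q\ge0$
\begin{equation}\label{eq:main}
I_q(u)-\inf_\M I_q\ \ge\ \Big(\frac1{10}-\frac{q^2\mu}{4\pi}\Big)
\irt\frac{|(x-x_0)\wedge\n u|^2}{|x-x_0|^2}.
\end{equation}
In particular, a minimizer of $I_q|_\M$ with $q^2\mu<2\pi/5$ is radially
symmetric about $x_0$.
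\end{theorem}

Neither a sign condition nor an Euler-Lagrange equation is needed. When the
constraint is the $L^2$ norm, as for the Schr\"odinger-Poisson-Slater and the
Thomas-Fermi-Dirac-von Weizs\"acker energies, Lemma \ref{le:bal} turns the
criterion into the following one: \emph{whatever $F$ is, a minimizer is radial
if $q^2\irt|x-y|u^2\le\frac15$ for some $y\in\RT$.}

For a Berestycki \& Lions nonlinearity the limit problem may have many
minimizers, and it cannot be linearized. Nevertheless we obtain

\begin{theorem}\label{th:BL}
Assume {\rm({\bf g1})--({\bf g4})} and take $F=0$. There exists $q_0>0$ such
that, for $0<q\le q_0$, the infimum of $J_q|_\M$ is achieved and every minimizer
is radial about some point.
\end{theorem}

One may try to force nonradial solutions by working with functions which are odd
in $x_3$, as in \cite{A}. This is impossible, whatever the coupling.

\begin{theorem}\label{th:odd}
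Assume {\rm({\bf g1})--({\bf g3})} and let $q>0$. If $(u,\phi)$ solves
\eqref{SP} and $u$ vanishes on a plane, then $u\equiv0$.
\end{theorem}

So the odd solutions announced in the main theorem of \cite{A} do not exist. In
the proof given there, two bumps escaping along the $x_3$ axis are moved back to
a bounded distance, and this operation increases the Coulomb energy.

Finally we consider a nonautonomous problem.

\begin{theorem}\label{th:V}
Assume {\rm({\bf g1})--({\bf g3})} and $\limsup_{s\to+\infty}g(s)/s^2\le0$. For
every $q>0$ and $\alpha>0$ there exists $A_0$ such that, if $A\ge A_0$ and
$V(x)=A(1+|x|^2)^{-\alpha/2}$, the system
\begin{equation}\label{eq:V}
-\Delta u+V(x)u+q\phi u=g(u),\qquad-\Delta\phi=qu^2
\end{equation}
has no nontrivial solution in $\Hu\times\Du$.
\end{theorem}

There is no restriction on the sign, the symmetry or the energy of the solution.
Unlike the nonexistence result of \cite{R1}, the theorem covers arbitrarily
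small $q$. It is the combination of the two repulsive terms that removes the
solutions. For $g(s)=-s+|s|^{p-1}s$ with $1<p<2$, there are solutions when $V=0$
and $q$ is small \cite{R1,ADP}, and also when $q=0$ and $A$ is arbitrary, by
minimization among radial functions.

We do not settle the symmetry question for all couplings: Theorem \ref{main}
gives no information when $q^2\mu$ is large, and we do not claim that $2\pi/5$
is optimal.

The idea of cutting a minimizer into pieces which share the constraint equally
comes from \cite{Lo,Ma}, where the pieces are half spaces. Reflection preserves
the local energy on average, so nothing is left to pay for the Coulomb term. We
use four cones instead, and spread each of them over the whole space by a
rearrangement on spheres. By an isoperimetric inequality of E.~Milman \cite{Mi},
this saves one fifth of the angular kinetic energy, and the Coulomb cost is
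controlled by the same quantity.

The paper has four sections. In section \ref{sec:fun} we fix the framework and
construct balance points. Section \ref{sec:sym} contains the symmetrization. In
section \ref{sec:comp} we study minimizing sequences and derive uniform
estimates for the solutions of \eqref{eq:V}. The theorems are proved in section
\ref{sec:proof}.

\section{The functional setting}\label{sec:fun}

We write $\|\cdot\|$ for the norm of $\Hu$ and $\sigma$ for the uniform
probability measure on $\Sp$. In polar coordinates $x=r\theta$, we denote by
$\n_\theta$ the gradient on $\Sp$ and set
\[
\A(u)=\irt\frac{|x\wedge\n u|^2}{|x|^2}
=4\pi\int_0^\infty\!\!\int_\Sp|\n_\theta u|^2\,d\sigma\,dr,
\]
so that $\irt|\n u|^2=\irt|\partial_ru|^2+\A(u)$. The form
\[
D(\rho,\eta)=\irt\irt\frac{\rho(x)\eta(y)}{4\pi|x-y|}\,dx\,dy,
\qquad D(\rho)=D(\rho,\rho),
\]
is continuous and positive definite on $L^{6/5}(\RT)$. For $u\in\Hu$ the
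function $\phi_u=qu^2*\frac1{4\pi|x|}$ is nonnegative and bounded, and
$q\irt\phi_uu^2=q^2D(u^2)$. If $u$ is also bounded, then $\phi_u$ is $C^1$, has
a bounded gradient and vanishes at infinity.

Hypotheses ({\bf g1})--({\bf g3}) imply
\begin{gather}
|g(s)|\le C(|s|+|s|^p),\qquad g(s)s\le-\frac\omega2s^2+C|s|^{p+1},\label{eq:g}\\
G(s)\le C|s|^{p+1},\qquad G(s)\le-\frac\omega8s^2+Cs^6.\label{eq:G}
\end{gather}

\begin{lemma}\label{le:reg}
Assume {\rm({\bf g1})--({\bf g3})}. Let $W\ge0$ be bounded, $\lambda>0$, and let
$u\in\Hu$ solve $-\Delta u+Wu=\lambda g(u)$. Then $u\in H^2(\RT)\cap C^1(\RT)$
and $|u(x)|\le C\|u\|_{L^2(B_1(x))}$, where $C$ depends only on $g$ and on upper
bounds for $\lambda$ and $\|u\|$.
\end{lemma}

\begin{proof}
Kato's inequality and \eqref{eq:g} give $-\Delta|u|\le C|u|^{p-1}|u|$. The
coefficient $|u|^{p-1}$ is bounded in $L^{6/(p-1)}$ and $6/(p-1)>3/2$, so the
estimate is the local boundedness theorem for subsolutions. It follows that
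$\Delta u\in L^2\cap L^\infty$, which gives the regularity.
\end{proof}

Let $n_1,\dots,n_4$ be unit vectors with $n_i\cdot n_j=-\frac13$ for $i\ne j$.
Up to multiples, their only linear relation is $\sum n_j=0$. The cones are
\[
K_j=\Big\{x\ \Big|\ x\cdot n_j=\max_ix\cdot n_i\Big\}
=\Big\{-\sum_{i\ne j}\alpha_in_i\ \Big|\ \alpha_i\ge0\Big\}.
\]
They are convex and congruent, and they cover $\RT$ with negligible overlaps. On
$K_j$ we have $x\cdot n_j=\frac13\sum\alpha_i\ge\frac13|x|$.

\begin{lemma}\label{le:diam}
If $a,b\in K_j$, then $a\cdot b\ge-\frac35|a||b|$. Consequently
$|a+b|\ge\frac45|a|$.
\end{lemma}

\begin{proof}
We may suppose that the coefficient vectors $\alpha,\beta\in\R^3$ of $a,b$ have
sum $1$. Write $\alpha=c+\xi$ and $\beta=c+\eta$ with
$c=(\frac13,\frac13,\frac13)$, and put $w=-\xi\cdot\eta$. Since
$\alpha\cdot\beta\ge0$, we have $w\le\frac13$. Moreover
\[
3\,a\cdot b=\tfrac13-4w,\qquad3|a|^2=\tfrac13+4|\xi|^2,\qquad
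3|b|^2=\tfrac13+4|\eta|^2,
\]
so $3|a||b|\ge\frac13+4|w|$. If $a\cdot b<0$, then $w>0$ and
$\frac{a\cdot b}{|a||b|}\ge\frac{1-12w}{1+12w}\ge-\frac35$. The last statement
follows by minimizing $|a|^2-\frac65|a||b|+|b|^2$ in $|b|$.
\end{proof}

Equipartitions by cones are classical for positive measures, see \cite{VZ}. We
need them for signed densities.

\begin{lemma}\label{le:bal}
Let $f\in L^1(\RT)$ with $\irt f=1$. There exists $x_0$ such that
$\int_{x_0+K_j}f=\frac14$ for all $j$. Any such point satisfies
\begin{equation}\label{eq:x0}
|x_0-y|\le5\irt|x-y||f(x)|\,dx\qquad\hbox{for every }y\in\RT.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_1$ be the normalized characteristic function of $B_1(0)$, and for
$t\in[0,1]$ set $f_t=(1-t)f+tf_1$ and
\[
\Psi_t(x)=\sum_jn_j\int_{x+K_j}f_t .
\]
This map is continuous in $(t,x)$, and it vanishes exactly when the four
integrals equal $\frac14$. If $x\in K_j$, Lemma \ref{le:diam} gives
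\begin{equation}\label{eq:far}
x+K_j\subset\{z\mid|z|\ge\tfrac45|x|\}.
\end{equation}
Hence, for $|x|$ large, one of the integrals is smaller than $\frac14$ for every
$t$, and $\Psi_t(x)\ne0$.

If $x+K_j$ contains a point $z\in B_1(0)$, then
$n_j\cdot(z-x)\ge\frac13|z-x|$, so $n_j\cdot x<0$ when $|x|>4$. Thus
$x\cdot\Psi_1(x)<0$ for $|x|>4$. On large balls $\Psi_1$, and therefore
$\Psi_0$, has degree $-1$. So $\Psi_0$ has a zero.

To prove \eqref{eq:x0} we may take $y=0$. By \eqref{eq:far},
$\irt|x||f|\ge\frac45|x_0|\cdot\frac14$.
\end{proof}

For $f=u^2/\irt u^2$, inequality \eqref{eq:x0} gives $\mu\le6\irt|x-y|u^2$.
Since $\frac65<\frac{2\pi}5$, this justifies the statement which follows Theorem
\ref{main}.

\section{Symmetrization}\label{sec:sym}

Let $\Sigma=K_j\cap\Sp$ for some $j$, with the probability measure
$\nu=4\sigma$. By Lemma \ref{le:diam}, $\Sigma$ is a convex spherical triangle
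of diameter at most $L=\arccos(-\frac35)$. Note that $\sin^2(L/2)=\frac45$. For
a Borel set $E\subset\Sigma$ let
$\nu^+(E)=\liminf_{\varepsilon\to0^+}(\nu(E_\varepsilon)-\nu(E))/\varepsilon$,
where $E_\varepsilon$ is the $\varepsilon$-neighbourhood of $E$ in $\Sigma$.

We use the L\'evy-Gromov inequality with a diameter bound, due to E.~Milman
\cite{Mi}. The version in \cite[Theorem 1.2]{CM} allows corners. In our case it
reads as follows.

\medskip
\noindent\emph{On a compact convex region of $\Sp$ with diameter at most $L<\pi$
and normalized area $\nu$, every Borel set satisfies
$\nu^+(E)\ge\inf_{0\le\xi\le\pi-L}\mathcal I_\xi(\nu(E))$. Here $\mathcal I_\xi$
is the isoperimetric profile of $[\xi,\xi+L]$ with the probability density
proportional to $\sin t$.}

\begin{lemma}\label{le:iso}
If $E\subset\Sigma$ and $\nu(E)=v\in(0,1)$, then
$\nu^+(E)^2\ge\frac54v(1-v)$.
\end{lemma}

\begin{proof}
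Let $h(t)=\sin t/Z$, with $Z=\cos\xi-\cos(\xi+L)$. Since $h$ is log-concave,
half lines are isoperimetric \cite{Bo}. So it is enough to bound $h(t)$ in terms
of $v=\int_\xi^th=(\cos\xi-\cos t)/Z$, the desired bound being invariant under
$v\mapsto1-v$. Now $h^2=Z^{-2}(1-(\cos\xi-Zv)^2)$ is a quadratic polynomial in
$v$ with leading coefficient $-1$. Hence
\[
h^2=(1-v)h_0^2+vh_1^2+v(1-v),
\]
where $h_0=h(\xi)$ and $h_1=h(\xi+L)$ satisfy $h_0+h_1=\cot(L/2)$. By the
Cauchy-Schwarz inequality, $(1-v)h_0^2+vh_1^2\ge v(1-v)(h_0+h_1)^2$. Therefore
$h^2\ge v(1-v)/\sin^2(L/2)$.
\end{proof}

For a real function $f\in L^2(\Sigma,\nu)$ define
\[
f^*(v)=\inf\{t\in\R\mid\nu(f>t)\le v\},\qquad
f^\sharp(\theta)=f^*\Big(\frac{1-\theta_3}2\Big),\quad\theta\in\Sp.
\]
The distribution of $f^\sharp$ under $\sigma$ is that of $f$ under $\nu$. As for
any monotone rearrangement, $f\mapsto f^\sharp$ is a contraction from
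$L^2(\Sigma,\nu)$ to $L^2(\Sp,\sigma)$.

\begin{lemma}\label{le:PS}
If $f\in H^1(\Sigma)$, then $f^\sharp\in H^1(\Sp)$ and
\[
\int_\Sp|\n_\theta f^\sharp|^2\,d\sigma\le\frac45\int_\Sigma|\n_\theta f|^2\,d\nu.
\]
\end{lemma}

\begin{proof}
By density, the contraction property and lower semicontinuity, we may suppose
that $f$ is Lipschitz. For $0<a<b<1$, the set $U=\{f^*(b)<f<f^*(a)\}$ has
measure at most $b-a$, and $\nu(f>t)\in[a,b]$ whenever $f^*(b)<t<f^*(a)$. The
coarea inequality and Lemma \ref{le:iso} give
\[
\big(f^*(a)-f^*(b)\big)\min_{[a,b]}\sqrt{\tfrac54v(1-v)}
\le\int_U|\n_\theta f|\,d\nu .
\]
So $f^*$ is locally Lipschitz and, by the Cauchy-Schwarz inequality,
\[
\frac{(f^*(a)-f^*(b))^2}{b-a}\,\min_{[a,b]}v(1-v)
\le\frac45\int_U|\n_\theta f|^2\,d\nu .
\]
We sum over the intervals of a partition, whose sets $U$ are disjoint, and let
the mesh go to zero. By Fatou's lemma,
\[
\int_0^1v(1-v)|(f^*)'|^2\,dv\le\frac45\int_\Sigma|\n_\theta f|^2\,d\nu .
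\]
The function $v=(1-\theta_3)/2$ is uniformly distributed and satisfies
$|\n_\theta v|^2=v(1-v)$. So the left hand side is the Dirichlet integral of
$f^\sharp$ away from the poles, which are removable.
\end{proof}

Given $u\in\Hu$, we define four functions on the whole of $\RT$ by
\[
v_j(r\theta)=\big(u(r\,\cdot)|_{K_j\cap\Sp}\big)^\sharp(\theta),
\qquad j=1,\dots,4.
\]
For almost every $r$ and every Borel function $H\ge0$,
\begin{equation}\label{eq:equi}
\int_\Sp H(v_j(r\theta))\,d\sigma=4\int_{K_j\cap\Sp}H(u(r\theta))\,d\sigma .
\end{equation}

\begin{lemma}\label{le:kin}
We have $v_j\in\Hu$ and
\[
\frac14\sum_j\irt|\n v_j|^2\le\irt|\n u|^2-\frac15\A(u).
\]
\end{lemma}

\begin{proof}
The curve $r\mapsto u(r\,\cdot)$ is locally absolutely continuous from
$(0,\infty)$ to $L^2(\Sigma,\nu)$. By the contraction property, so is
$r\mapsto v_j(r\,\cdot)$ in $L^2(\Sp,\sigma)$, and its speed is not larger.
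Together with Lemma \ref{le:PS} on almost every sphere, this yields
\[
\irt|\partial_rv_j|^2\le4\int_{K_j}|\partial_ru|^2,\qquad
\A(v_j)\le\frac45\cdot4\int_{K_j}\frac{|x\wedge\n u|^2}{|x|^2}.
\]
By \eqref{eq:equi}, $v_j\in L^2(\RT)$. Since a point is removable,
$v_j\in\Hu$. We conclude by summing over $j$.
\end{proof}

The next lemma shows that the Coulomb cost is of the same order as this gain.

\begin{lemma}\label{le:cou}
If $\mu=\irt|x|u^2$ is finite, then
\[
\frac14\sum_jD(v_j^2)\le D(u^2)+\frac\mu\pi\,\A(u).
\]
\end{lemma}

\begin{proof}
Let $\bar\rho(r)$ be the spherical mean of $u^2$. Its potential is radial, so
$D(\bar\rho,\eta)=0$ whenever $\eta$ has zero spherical means. This applies to
$u^2-\bar\rho$. By \eqref{eq:equi} it also applies to $\sum_j\eta_j$, where
$\eta_j=v_j^2-\bar\rho$. Therefore
\begin{equation}\label{eq:orth}
D(\bar\rho)\le D(u^2),\qquad
\frac14\sum_jD(v_j^2)=D(\bar\rho)+\frac14\sum_jD(\eta_j).
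\end{equation}
Let $N_j(r)=\|\eta_j(r\,\cdot)\|_{L^2(\sigma)}$. Since
\[
\int_\Sp\frac{d\sigma(\theta')}{|r\theta-s\theta'|}
=\frac1{\max(r,s)}\le\frac1{\sqrt{rs}},
\]
the Schur test on $\Sp$ gives
$D(\eta_j)\le4\pi\big(\int_0^\infty r^{3/2}N_j\,dr\big)^2$. By Minkowski's
inequality,
\begin{equation}\label{eq:N}
\frac14\sum_jD(\eta_j)\le4\pi\Big(\int_0^\infty r^{3/2}N\,dr\Big)^2,
\qquad N^2=\frac14\sum_jN_j^2 .
\end{equation}
By \eqref{eq:equi} again, $N(r)=\|u^2(r\,\cdot)-\bar\rho(r)\|_{L^2(\sigma)}$.

If $E\subset\Sp$ and $\sigma(E)=v$, then
$\|1_E-v\|_{L^2(\sigma)}=\sqrt{v(1-v)}$. By the isoperimetric inequality on
$\Sp$, this is at most the perimeter of $E$ divided by $4\pi$. We write $u^2$ as
the integral of the characteristic functions of its superlevel sets and use the
coarea formula. This gives
\[
N(r)\le\int_\Sp|\n_\theta(u^2)|\,d\sigma
\le2\,\bar\rho(r)^{1/2}\Big(\int_\Sp|\n_\theta u|^2\,d\sigma\Big)^{1/2}.
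\]
So the bound in \eqref{eq:N} is at most
\[
16\pi\int_0^\infty r^3\bar\rho\,dr
\int_0^\infty\!\!\int_\Sp|\n_\theta u|^2\,d\sigma\,dr
=16\pi\cdot\frac\mu{4\pi}\cdot\frac{\A(u)}{4\pi},
\]
and \eqref{eq:orth} completes the proof.
\end{proof}

\section{Compactness}\label{sec:comp}

We first assume ({\bf g1})--({\bf g4}), take $F=0$ and set $m_q=\inf_\M J_q$.
The set $\M$ is nonempty \cite{BL}. By \eqref{eq:G} and the Sobolev inequality,
\begin{equation}\label{eq:coer}
\irt G(v)+\frac\omega8\irt v^2\le C\Big(\irt|\n v|^2\Big)^3,\qquad v\in\Hu.
\end{equation}
So $m_0>0$ and minimizing sequences are bounded. Clearly $m_q$ decreases to
$m_0$ as $q\to0^+$. Fix $q_1>0$ such that $m_{q_1}\le\frac43m_0$.

\begin{lemma}\label{le:comp}
For $0\le q\le q_1$, every minimizing sequence of $J_q|_\M$ converges in $\Hu$
to a minimizer, up to translations and subsequences.
\end{lemma}

\begin{proof}
If $\irt G(v)=t>0$, then $v(t^{1/3}\,\cdot)\in\M$. By scaling,
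\begin{equation}\label{eq:scal}
J_q(v)\ge t^{1/3}m_0,\qquad J_q(v)\ge\min(t^{1/3},t^{5/3})\,m_q .
\end{equation}
Let $(u_n)_n$ be minimizing. By \eqref{eq:G}, $\irt|u_n|^{p+1}$ is bounded away
from zero. By \cite[Lemma I.1]{Li} we may suppose, after translations, that
$u_n\to u\ne0$ weakly and almost everywhere. Put $w_n=u_n-u$ and $a=\irt G(u)$.
The Brezis-Lieb lemma \cite{BrL} and \eqref{eq:g} give $\irt G(w_n)\to1-a$.
Since $uw_n\to0$ in $L^{6/5}$ and $D(u^2,w_n^2)\ge0$,
\[
m_q\ge J_q(u)+\limsup_nJ_q(w_n).
\]
As $J_q(u)>0$, \eqref{eq:scal} excludes both $a\le0$ and $a>1$.

Suppose that $0<a<1$, and let $b=\min(a,1-a)$. If $b\ge\frac18$, then
\[
m_q\ge\big(b^{1/3}+(1-b)^{1/3}\big)m_0\ge\tfrac{11}8m_0>m_q .
\]
If $b<\frac18$, then
\[
m_q\ge(1-b)^{5/3}m_q+b^{1/3}m_0\ge\big(1-\tfrac53b\big)m_q+4b\,m_0>m_q .
\]
Hence $a=1$, $u$ is a minimizer and $\n w_n\to0$ in $L^2$. By \eqref{eq:coer},
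$w_n\to0$ in $L^2$ as well.
\end{proof}

For the rest of this section we work under the hypotheses of Theorem \ref{th:V},
and $(u,\phi)$ is a nontrivial solution of \eqref{eq:V} with $A>0$. The positive
constants $c,C,\kappa$ may depend on $g,q,\alpha$, but \emph{not on $A$ or on
the solution}. The first estimate adapts a maximum principle argument from
Thomas-Fermi-von Weizs\"acker theory \cite{So}.

\begin{lemma}\label{le:sup}
We have $|u|+\phi\le C$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:reg}, $u$ and $\phi$ are continuous and vanish at infinity.
Choose $K>0$ such that $g(s)\le Ks+\frac q8s^2$ for $s\ge0$. By Kato's
inequality,
\begin{equation}\label{eq:kato}
\Delta|u|\ge\big(V+q\phi-K-\tfrac q8|u|\big)|u| .
\end{equation}
The function $w=|u|-\frac14\phi-8K/q$ satisfies
$\Delta w\ge(\frac q8|u|-K)|u|\ge0$ in the bounded open set $\{w>0\}$. So this
set is empty, that is, $|u|\le\frac14\phi+8K/q$. Then $z=|u|+\phi$ satisfies
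\[
\Delta z\ge\big(q\phi-K-\tfrac98q|u|\big)|u|\ge\big(\tfrac q2\phi-10K\big)|u| .
\]
Where $z>33K/q$ we have $\phi>20K/q$, so $z$ is subharmonic there. Hence
$z\le33K/q$.
\end{proof}

\begin{lemma}\label{le:bumps}
There is a finite nonempty set of points $p_i$, at mutual distance at least $4$,
such that, with $d(x)=\min_i|x-p_i|$,
\begin{itemize}
\item[i)] $\int_{B_1(p_i)}u^2\ge c$;
\item[ii)] $u(x)^2+\int_{B_1(x)}\big(|\n u|^2+(V+q\phi)u^2\big)
\le Ce^{-2\kappa d(x)}$ for all $x$;
\item[iii)] $|p_i|\ge cA^{1/\alpha}-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\delta>0$ such that $g(s)\le-\frac\omega2s$ on $[0,\delta]$. The set
$S=\{|u|\ge\delta\}$ is compact. It is nonempty, for otherwise testing the
equation with $u$ would give $u=0$. Let $\{p_i\}$ be a maximal $4$-separated
subset of $S$. By \eqref{eq:kato} and Lemma \ref{le:sup},
\begin{equation}\label{eq:sub}
-\Delta|u|+V|u|\le C|u|,
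\end{equation}
and the mean value inequality for subsolutions gives i).

If $-\Delta|u|+k^2|u|\le0$ in $B_r(x)$, comparison with the radial solution
gives
\begin{equation}\label{eq:sinh}
|u(x)|\le C\,\frac{kr}{\sinh kr}.
\end{equation}
When $d(x)>4$, the ball $B_{d(x)-4}(x)$ does not meet $S$. So \eqref{eq:sinh}
with $k^2=\omega/2$ gives the pointwise bound in ii). The integral bound follows
by testing the equation with $u$ times the square of a cut-off function.

Finally, by \eqref{eq:sub} and \eqref{eq:sinh} with $r=1$, the inequality
$|u(p_i)|\ge\delta$ forces $\inf_{B_1(p_i)}V\le C$. This proves iii).
\end{proof}

The number of the points $p_i$ is not known to be bounded. We group them by
merging balls, as is done for Ginzburg-Landau vortices \cite{Sa}. The bound on
$\phi$ then controls the size of each group.

\begin{lemma}\label{le:balls}
For every $R\ge1$ there are finitely many disjoint closed balls, of radius at
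most $Re^{CR}$, such that each $B_R(p_i)$ is contained in one of them.
\end{lemma}

\begin{proof}
Start from the closed balls of radius $R$ centered at the $p_i$, each carrying
its own center. Whenever two balls meet, replace them by a ball containing both,
whose radius is the sum of the radii, and let it carry the points of both. The
process ends with disjoint balls. At each stage, a ball carrying $n$ points has
radius $nR$.

Take a final ball and follow its history backwards, always choosing the larger
of the two merged balls. We find nested groups with
$1=n_0<n_1<\dots<n_k=n$ points, where $n_{l+1}\le2n_l$. Let $p$ be the point of
the first group. The points of the $l$-th group lie within distance $2n_lR$ of
$p$. By Lemma \ref{le:sup} and i) of Lemma \ref{le:bumps},
\[
C\ge\phi(p)\ge c\sum_{l<k}\frac{n_{l+1}-n_l}{n_{l+1}R}
\ge\frac c{2R}\sum_{l<k}\frac{n_{l+1}-n_l}{n_l}\ge\frac c{2R}\log n .
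\]
Hence $n\le e^{CR}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Balance points exist by Lemma \ref{le:bal}. We may suppose that $x_0=0$. Let
$v_1,\dots,v_4$ be the functions of section \ref{sec:sym}. By \eqref{eq:equi},
$F(v_j)$ and $G(v_j)$ are integrable and
\[
\irt G(v_j)=4\int_{K_j}G(u)=1,\qquad\frac14\sum_j\irt F(v_j)=\irt F(u).
\]
So each $v_j$ belongs to $\M$. By Lemmas \ref{le:kin} and \ref{le:cou},
\[
\inf_\M I_q\le\frac14\sum_jI_q(v_j)
\le I_q(u)-\frac1{10}\A(u)+\frac{q^2\mu}{4\pi}\A(u),
\]
which is \eqref{eq:main}. If $u$ is a minimizer and $q^2\mu<2\pi/5$, then
$\A(u)=0$, so $u$ is radial.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:BL}]
Minimizers exist for $q\le q_1$ by Lemma \ref{le:comp}. Suppose that $q_n\to0$
and that $u_n$ is a minimizer of $J_{q_n}|_\M$ which is not radial about any
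point. Then $(u_n)_n$ is minimizing for $J_0|_\M$, so we may assume that
$u_n\to u\in\M$ in $\Hu$.

A nonzero function of $\Hu$ takes small nonzero values on a set of positive
measure. So $g(u_n)\ne0$ and $g(u)\ne0$, by ({\bf g2}). Hence there are
multipliers $\lambda_n$ with
\[
-\Delta u_n+q_n\phi_{u_n}u_n=\lambda_ng(u_n).
\]
Testing with a fixed $\psi$ such that $\irt g(u)\psi\ne0$, we see that
$\lambda_n\to\lambda$, where $-\Delta u=\lambda g(u)$. The Pohozaev identity
\cite{BL} gives $6\lambda=\irt|\n u|^2>0$.

By Lemma \ref{le:reg} and the convergence in $L^2$, the functions $u_n$ are
bounded and vanish at infinity uniformly in $n$. By \eqref{eq:g}, for large $n$
we have $-\Delta|u_n|+\frac{\lambda\omega}8|u_n|\le0$ outside a fixed ball. By
comparison, $|u_n(x)|\le Ce^{-c|x|}$ with constants independent of $n$.

Let $x_n$ be a balance point of $u_n$. By \eqref{eq:x0}, $(x_n)_n$ is bounded.
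So $\irt|x-x_n|u_n^2$ is bounded too, and Theorem \ref{main} shows that $u_n$ is
radial for large $n$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:odd}]
We use the multiplier of Esteban and Lions \cite{EL}. Let the plane be
$\{x_3=0\}$. By Lemma \ref{le:reg}, we can multiply the first equation by
$\partial_3u$ and integrate over $\{x_3>0\}$. Since $u$ and its tangential
derivatives vanish on the plane, we get
\[
\frac12\int_{\{x_3=0\}}(\partial_3u)^2
-\frac q2\int_{\{x_3>0\}}u^2\partial_3\phi=0 .
\]
We insert the integral formula for $\phi$. The pairs of points lying both in the
upper half space cancel by antisymmetry, and there remains
\[
\frac12\int_{\{x_3=0\}}(\partial_3u)^2
+\frac{q^2}{8\pi}\iint_{\{x_3>0>y_3\}}
\frac{x_3-y_3}{|x-y|^3}\,u(x)^2u(y)^2\,dx\,dy=0 .
\]
Both terms are nonnegative, so $u$ vanishes on one of the two half spaces. Since
$|\Delta u|\le C|u|$, unique continuation gives $u\equiv0$.
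\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:V}]
Let $(u,\phi)$ be a nontrivial solution, with the points $p_i$ of Lemma
\ref{le:bumps}. We test the equation with a vector field which dilates the
configuration while moving each group of points rigidly.

Apply Lemma \ref{le:balls} with $R$ to be fixed below, and let $c_i$ be the
center of the ball containing $p_i$. Put $L_{ij}=|p_i-p_j|$. Since the balls are
disjoint and contain the sets $B_R(p_i)$,
\begin{equation}\label{eq:mono}
(c_i-c_j)\cdot(p_i-p_j)\ge2R\,|c_i-c_j|,\qquad|c_i-p_i|\le Re^{CR}.
\end{equation}
Define
\[
w_i(x)=\big(1+d(x)-|x-p_i|\big)^+,\qquad\chi_i=\frac{w_i}{\sum_jw_j},
\qquad X=\sum_i\chi_ic_i,
\]
and let $U_i=\{w_i>0\}$. We have $\sum_jw_j\ge1$, and $\chi_i=1$ on $B_1(p_i)$.
The field $X$ is bounded and Lipschitz, and almost everywhere
\begin{equation}\label{eq:X}
|\n X|\le2\sum_{i\ne j}|c_i-c_j|\,1_{U_i\cap U_j}.
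\end{equation}
By Lemma \ref{le:bumps}, the densities $\rho_i=\chi_iu^2$ satisfy
\begin{equation}\label{eq:rho}
0\le\rho_i(x)\le Ce^{-2\kappa|x-p_i|},\qquad c\le M_i:=\irt\rho_i\le C.
\end{equation}

Put $W=V+q\phi$. Multiplying the equation by $X\cdot\n u$ and integrating by
parts, we obtain
\begin{multline}\label{eq:vir}
-\irt u^2X\cdot\n W\\
=\irt\Big[\big(|\n u|^2+Wu^2-2G(u)\big)\,{\rm div}X
-2\sum_{k,l}\partial_ku\,\partial_lu\,\partial_kX_l\Big].
\end{multline}
On $U_i\cap U_j$ we have $2d(x)\ge|x-p_i|+|x-p_j|-2$. By \eqref{eq:X} and ii) of
Lemma \ref{le:bumps}, the right hand side of \eqref{eq:vir} is at most
\begin{equation}\label{eq:err}
C\sum_{i\ne j}|c_i-c_j|\,e^{-\kappa L_{ij}/2}
\le C\sum_{i\ne j}\frac{|c_i-c_j|}{L_{ij}^3}.
\end{equation}
The left hand side equals $\sum_iP_i+\frac{q^2}{8\pi}\sum_{i\ne j}Q_{ij}$, where
\begin{align*}
P_i&=\alpha A\irt\rho_i(x)\,\frac{c_i\cdot x}{(1+|x|^2)^{1+\alpha/2}}\,dx,\\
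Q_{ij}&=\irt\irt\rho_i(x)\rho_j(y)\,
\frac{(c_i-c_j)\cdot(x-y)}{|x-y|^3}\,dx\,dy .
\end{align*}

It follows from \eqref{eq:rho} that
\[
\Big|\irt\irt\rho_i(x)\rho_j(y)\frac{x-y}{|x-y|^3}\,dx\,dy
-M_iM_j\frac{p_i-p_j}{L_{ij}^3}\Big|\le\frac C{L_{ij}^3}.
\]
Indeed, where $|x-p_i|$ and $|y-p_j|$ are at most $L_{ij}/4$ we use the mean
value theorem. The remaining part is exponentially small in $L_{ij}$, because
the functions $\rho_i*|x|^{-2}$ are uniformly bounded. So, by \eqref{eq:mono},
\[
Q_{ij}\ge(cR-C)\frac{|c_i-c_j|}{L_{ij}^3}.
\]
The constants here and in \eqref{eq:err} do not depend on $R$. We can therefore
fix $R$, independently of $A$ and $u$, so large that
$\frac{q^2}{8\pi}\sum Q_{ij}$ is not smaller than \eqref{eq:err}. Then
\eqref{eq:vir} gives
\begin{equation}\label{eq:neg}
\sum_iP_i\le0 .
\end{equation}

Now let $A$ be large. By iii) of Lemma \ref{le:bumps} and \eqref{eq:mono}, every
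$|p_i|$ is large and $|c_i-p_i|\le\frac14|p_i|$. Hence
$c_i\cdot p_i\ge\frac34|p_i|^2$ and $|c_i|\le\frac54|p_i|$. Replacing $x$ by
$p_i$ in the fraction defining $P_i$, and estimating the error as before, we get
\[
P_i\ge\alpha A\big(c|p_i|^{-\alpha}-C|p_i|^{-\alpha-1}\big)>0
\]
for every $i$, provided $A\ge A_0(g,q,\alpha)$. This contradicts \eqref{eq:neg}.
\end{proof}

\end{document}
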